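\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\N{\mathbb N}\def\Z{\mathbb Z}
\def\C{\mathbb C}\def\T{\mathbb T}\def\D{\mathbb D}
\def\PP{\mathcal P}\def\KK{\mathcal K}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Uniform approximation by polynomials with bounded integer coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Q\subset\C$ be a compact set which is symmetric about the real axis and satisfies Carleson's condition near the unit circle. We prove that the integer polynomials of some bounded height are uniformly dense in the conjugate-symmetric continuous functions on $Q$ if and only if $Q$ misses the open unit disc, the product $M=\prod_{q\in Q}|q|$ converges, and $Q$ contains no Pisot family. Every height $m>2\pi M-1$ then suffices, however many points $Q$ has. Up to the factor $2\pi$, this extends Feng's density theorem from one real point to all dimensions, including infinite dimension.
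\end{abstract}

\section{Introduction}

Let $\PP_m$ denote the set of polynomials with coefficients in $\{0,\pm1,\ldots,\pm m\}$, where $m\geq1$. Let $Q\subset\C$ be a non-empty compact set, symmetric about the real axis. We write $C(Q)$ for the real Banach algebra of continuous functions $f:Q\to\C$ with $f(\bar z)=\overline{f(z)}$, under the supremum norm $\|\cdot\|_Q$, and we put
$$Y_m(Q):=\{P|_Q:\ P\in\PP_m\}.$$
Our subject is the following question.

\begin{ques}\label{q1}
For which $Q$ is there an $m$ such that $Y_m(Q)$ is dense in $C(Q)$, and how large must $m$ be?
\end{ques}

For a single point $q>1$ this is a problem of Erd\H{o}s, Jo\'o and Komornik \cite{EJK}. It was solved by Feng \cite{Fe}, building on work of Akiyama and Komornik \cite{AK}: density holds exactly when $q$ is a non-Pisot number smaller than $m+1$.

Two obstructions to density are easy to see. Denote by $\D$ the open unit disc and by $\T$ the unit circle. First, $Q$ cannot meet $\D$, since $\PP_m$ is bounded at each point of $\D$. For the second, let $\alpha$ be an algebraic integer with $|\alpha|\geq1$. We call the set $V$ of its conjugates of modulus at least $1$, including $\alpha$, a {\it Pisot family}. If $P\in\PP_m$ and $P(\alpha)\neq0$, then the norm of $P(\alpha)$ is a non-zero integer. Hence, as in \cite{Ga},
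\begin{equation}\label{garsia}
\prod_{q\in V}|P(q)|\geq\prod_{\alpha'}\frac{1-|\alpha'|}{m},
\end{equation}
where $\alpha'$ runs over the remaining conjugates. So $0$ is isolated in $Y_m(V)$, and $Q$ cannot contain $V$.

We measure the size of $Q$ by
$$M(Q):=\prod_{q\in Q}\max\{1,|q|\}\in[1,\infty],$$
understood as the supremum of the finite subproducts. Say that $Q$ is {\it thin} if it satisfies Carleson's condition
$$\int_\T\log\dist(\zeta,Q)\,|d\zeta|>-\infty.$$
Finite sets, compact subsets of $\R$, compact sets disjoint from $\T$, and closed subsets of $\T$ of upper box dimension less than $1$ are all thin. Our main result is the following.

\begin{thm}\label{main}
Let $Q$ be thin. Then $Y_m(Q)$ is dense in $C(Q)$ for some $m$ if and only if
\begin{equation}\label{cond}
Q\cap\D=\emptyset,\qquad M(Q)<\infty,\qquad Q\mbox{ contains no Pisot family}.
\end{equation}
When \eqref{cond} holds, $Y_m(Q)$ is dense as soon as
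\begin{equation}\label{height}
\mbox{\rm(a)}\ \ m+1>2\pi M(Q)\qquad\mbox{or}\qquad\mbox{\rm(b)}\ \ M(Q)\leq1.0001.
\end{equation}
\end{thm}

The bounds \eqref{height} involve neither the number of points of $Q$ nor the distances between them. The case of one point shows that $2\pi$ cannot be replaced by a constant smaller than $1$. For sets of real numbers we obtain a characterization with no side condition.

\begin{cor}\label{real}
Let $Q$ be any non-empty subset of $\R$, not necessarily compact. Then $\{P|_Q:P\in\PP_m\}$ is dense in $\R^Q$, in the product topology, for some $m$ if and only if \eqref{cond} holds.
\end{cor}

We have not been able to replace $2\pi$ by $1$ in general, so Theorem \ref{main} does not contain Feng's theorem in its full range. For finite sets without exact overlaps, however, his threshold holds in every dimension.

\begin{thm}\label{sharp}
Let $Q$ be finite with $Q\cap\D=\emptyset$. Then $Y_m(Q)$ is dense if and only if $0$ is an accumulation point of $Y_m(Q')$ for every non-empty symmetric $Q'\subset Q$. In particular, $Y_m(Q)$ is dense if $M(Q)<m+1$ and no point of $Q$ is a root of a non-zero element of $\PP_m$.
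\end{thm}

The first assertion extends a theorem of Drobot \cite{Dr}. As an example, coefficients $0,\pm1$ approximate arbitrary values at any finitely many of the points $1+n^{-2}$, $n\geq2$. For the points $1+n^{-1}$, $n\geq2$, no bounded height has this property.

On the unit circle the coefficient $0$ is not needed. Recall that a {\it Littlewood polynomial} is one of the form $\sum_{j=0}^n\pm z^j$.

\begin{thm}\label{little}
Let $Q\subset\T$ be thin. The Littlewood polynomials are dense in $C(Q)$ if and only if $Q$ contains no root of unity.
\end{thm}

We now describe the closest earlier work. For a non-Pisot number $q>1$, Bugeaud \cite{Bu} proved that some height suffices, and Erd\H{o}s and Komornik \cite{EK} obtained a height of about $2q$. Za\"imi \cite{Za} studied the corresponding characterization of complex Pisot numbers. For $d$ bases, Hare and Sidorov \cite{HS} proved the existence of simultaneous expansions with digits $\pm1$ under a dimension-dependent condition, which in our notation reads $M(Q)\leq2^{1/d}$. For unbounded integer coefficients there is the classical theory of Fekete and of Hewitt and Zuckerman (see \cite{Fer}). There the arithmetic obstruction consists of the complete sets of conjugate algebraic integers lying in $Q$.

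For bounded coefficients, Pisot families take over this role. Let $Q_0$ be the union of all Pisot families contained in $Q$. We determine the closure of $Y_m(Q)$ as follows.

\begin{thm}\label{closure}
Let $Q$ be thin with $Q\cap\D=\emptyset$, and assume \eqref{height}. A function $f\in C(Q)$ lies in the closure of $Y_m(Q)$ if and only if it is a uniform limit on $Q_0$ of elements of $\PP_m$.
\end{thm}

The case $Q_0=\emptyset$ is the sufficiency in Theorem \ref{main}. The next corollary follows directly from Theorem \ref{closure} and \eqref{garsia}, on identifying $C(Q)$ with $\R^d$ by $f\mapsto f(A)v$. It is a higher-dimensional form of Feng's criterion for weak separation.

\begin{cor}
Let $A$ be an expanding real $d\times d$ matrix with simple eigenvalues, let $v$ be a cyclic vector, and let $m+1>2\pi|\det A|$. Then the system $\{A^{-1}x+iv\}_{i=0}^m$ is weakly separated, in the sense that $0$ is isolated in $\{P(A)v:P\in\PP_m\}$, if and only if the spectrum of $A$ is a union of Pisot families.
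\end{cor}

The proof of Theorem \ref{closure} has two parts. We first round real coefficients to integers in such a way that the error stays in a fixed compact subset of $C(Q)$. The underlying convexity lemma follows the slicing induction of Banaszczyk and Szarek \cite{BS}. It also uses ideas from recent work on the Koml\'os problem: directional total variation, due to Guo, Fang and Lu \cite{GFL}, and the barycentre argument of Karingula and Lovett \cite{KL}. We then remove the error by a difference set argument of Bogolyubov--F{\o}lner type \cite{Fo}, in the spirit of the work of Bergelson and Simmons \cite{BeS} on complete sequences. Cantor's rationality theorem \cite{Ca} identifies the obstructions. The only results we quote without proof, apart from textbook facts, are Cantor's theorem and a theorem of Taylor and Williams \cite{TW}.

Section \ref{S2} contains the proof of Theorem \ref{closure}. The other results are proved in Section \ref{S3}, and Section \ref{S4} collects remarks and questions.

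\section{Rounding of coefficients and the proof of Theorem \ref{closure}}\label{S2}

Throughout this section $Q$ and $m$ satisfy the assumptions of Theorem \ref{closure}. In case (b) of \eqref{height} we may and do take $m=1$. Note that $Q\cap\T$ has length zero, and that for each $r>1$ only finitely many points of $Q$ have modulus at least $r$.

We identify a finite sequence $x=(x_j)_{j\geq0}$ with the polynomial $\sum x_jz^j$. The norms $\|x\|_1$, $\|x\|_2$ and $\|x\|_\infty$ always refer to coefficients. We need four lemmas.

\begin{lem}\label{lemF}
For each $M'>M(Q)$ there is a real power series $F(w)=\sum_{j\geq0}F_jw^j$ such that
$$F_0=1,\qquad \|F\|_2<M',\qquad \sum_j j|F_j|<\infty,\qquad F(1/q)=0\quad(q\in Q).$$
\end{lem}

\begin{proof}
The closed set $W=\{1/q:q\in Q\}\subset\overline\D$ satisfies $\sum_{w\in W}(1-|w|)<\infty$ and $\int_\T\log\dist(\zeta,W)|d\zeta|>-\infty$. By \cite{TW}, any such set lies in the zero set of an analytic function $f\not\equiv0$ on $\D$ which is $C^\infty$ on $\overline\D$.

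Write $f=\Theta BO$, where $B$ is the Blaschke product with simple zeros at $W\cap\D$, the function $\Theta$ is inner, and $O$ is outer. The Taylor coefficients of $g=BO$ are $g_j=\sum_{i\geq0}f_{j+i}\overline{\Theta_i}$, so they decay faster than any power of $j$. Thus $g$ is continuous on $\overline\D$ and $|g|=|f|$ on $\T$. Hence $g$ vanishes on $W$.

By Beurling's theorem there are polynomials $p_n$ with $p_ng\to B$ in $H^2$. The norm of $p_ng/(p_ng)(0)$ tends to $1/|B(0)|=M(Q)$. Take $n$ large and replace all coefficients by their real parts. The zeros on $W$ are preserved, because $W$ is symmetric.
\end{proof}

\begin{lem}\label{convex}
Let $K\subset\R^N$ be compact and convex, and let $\rho$ be a probability density on $\R^N$ which vanishes outside $K$ and has barycentre $b$. Let $v_1,\ldots,v_n$ be linearly independent vectors such that
\begin{equation}\label{tv}
\|\rho(\cdot+tv_i)-\rho\|_{L^1}\leq|t|\qquad(t\in\R,\ 1\leq i\leq n).
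\end{equation}
Then for arbitrary functions $\theta_i:\R^{n-i}\to\R$ there are numbers $t_i\in\theta_i(t_{i+1},\ldots,t_n)+\Z$ such that $b+\sum_it_iv_i\in K$.
\end{lem}

\begin{proof}
We use induction on $n$. For $n=0$ the assertion is that $b\in K$. Let $n\geq1$. After a linear change of coordinates, write points as $(y,s)\in\R^{N-1}\times\R$ with $v_1=(0,1)$. Denote by $b'$ and $v_i'$ the $y$-components of $b$ and $v_i$.

For $y$ in the projection of $K$, let $\ell(y)$ be the length of the interval $\{s:(y,s)\in K\}$. The set $K^*=\{(y,s):0\leq s\leq\ell(y)\}$ is compact and convex. Let $\rho^*(y,\cdot)$ be the non-increasing rearrangement of $\rho(y,\cdot)$ on $[0,\infty)$, extended by zero. Then $\rho^*$ is a probability density which vanishes outside $K^*$. Rearrangement does not increase $L^1$ distances and is unaffected by translations in $s$. Therefore $\rho^*$ satisfies \eqref{tv} for the independent vectors $(v_i',0)$, $2\leq i\leq n$.

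The barycentre of $\rho^*$ has the form $(b',\bar s)$. We claim that $\bar s\geq1$. For $t>0$, almost every $y$ and every $s_0$,
$$\int_{s_0}^{s_0+t}\rho(y,s)\,ds=\int_{s_0}^\infty\big(\rho(y,s)-\rho(y,s+t)\big)ds\leq\frac12\int_\R|\rho(y,s)-\rho(y,s+t)|\,ds.$$
Divide by $t$ and let $t\to0$. Fatou's lemma and \eqref{tv} give $\int\operatorname{ess\,sup}_s\rho(y,s)\,dy\leq1/2$. So under $\rho^*$ the coordinate $s$ is non-negative and has density at most $1/2$. This proves the claim.

The induction hypothesis, applied to $K^*$ and $\rho^*$, gives admissible $t_2,\ldots,t_n$ with $\ell(b'+\sum_{i\geq2}t_iv_i')\geq\bar s\geq1$. The values of $t_1$ for which $b+\sum t_iv_i\in K$ thus form a closed interval of length at least $1$. This interval meets every coset of $\Z$.
\end{proof}

We apply Lemma \ref{convex} to $K=[-a,a]^N\times[-R,R]^N$. On the second factor we take the uniform density. On the first we take the product $\rho_1$ of the densities $a^{-1}\cos^2(\pi s/2a)$. The logarithmic derivatives of these factors are independent under $\rho_1$, with mean $0$ and variance $\pi^2/a^2$. By the Cauchy--Schwarz inequality, $\|\partial_v\rho_1\|_{L^1}\leq\pi\|v\|_2/a$. The barycentre is $0$, and if $\delta_j$ is a standard basis vector, then the vector $(v,\delta_j)$ satisfies \eqref{tv} provided that
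\begin{equation}\label{budget}
\frac{\pi\|v\|_2}{a}+\frac1R\leq1.
\end{equation}

A set $S\subset\N_0=\{0,1,\ldots\}$ is called {\it $D$-separated} if its distinct elements differ by at least $D$. Given $S$, put $m_j=m-1$ for all $j$ in case (a). In case (b), put $m_j=0$ for $j\in S$ and $m_j=1$ otherwise. In both cases $m_j\leq m$ for all $j$, and $m_j\leq m-1$ on $S$.

\begin{lem}\label{round}
There exist $D\in\N$, $\eta>0$ and a compact set $\KK\subset C(Q)$ containing $0$ with the following property. For every $D$-separated set $S$, every $n$ and all $x_0,\ldots,x_n\in[-\eta,\eta]$, there are integers $0\leq u_j\leq m_j$ such that
$$\sum_{j=0}^n\Big(u_j-\frac{m_j}2-x_j\Big)z^j\in\KK.$$
\end{lem}

\begin{proof}
Take $F$ from Lemma \ref{lemF}, with $\|F\|_2$ as close to $M(Q)$ as is required below. On sequences indexed by $\{0,\ldots,n\}$ define $(Te)_i=\sum_{j\geq i}F_{j-i}e_j$. Since $F(1/z)=0$ on $Q$, the restriction of the polynomial $T\delta_j$ to $Q$ is
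\begin{equation}\label{rj}
r_j(z):=\sum_{i=0}^jF_iz^{j-i}=-\sum_{i>j}F_iz^{j-i}.
\end{equation}
Hence $\sum_j\|r_j\|_Q\leq\sum_ii|F_i|<\infty$. It follows that
$$\KK_R:=\Big\{\sum_{j\geq0}e_jr_j:\ e_j\in[-R,R]\Big\}$$
is compact, and that it contains $Te$ whenever $\|e\|_\infty\leq R$.

{\it Case} (a). Choose $F$, $a$, $R$ and $\eta>0$ so that $\pi\|F\|_2/a+1/R\leq1$ and $a+\eta<(m+1)/2$. The requirement
$$u_j:=\frac{m-1}2+x_j+(Te)_j\in\Z$$
prescribes $e_j$ modulo $1$ in terms of $e_{j+1},\ldots,e_n$. By Lemma \ref{convex} for the vectors $(T\delta_j,\delta_j)$, it can be met with $\|Te\|_\infty\leq a$ and $\|e\|_\infty\leq R$. Then $-1<u_j<m$, and we take $D=1$ and $\KK=\KK_R$.

{\it Case} (b). Choose $F$ with $\|F-1\|_2\leq0.0145$, and choose $D$ with $\sum_{i\geq D}|F_i|\leq0.01$. The submatrix of $T$ indexed by $S$ is the identity plus a triangular matrix whose absolute row and column sums are at most $0.01$. So for each sequence $y$ there is a unique sequence $Ly$, supported on $S$, such that
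$$\Pi y:=y-TLy$$
vanishes on $S$. The operator $L$ has norm at most $1/0.99$ on $\ell^2$ and on $\ell^\infty$. If $y$ is supported on $[0,j)$, then so is $\Pi y$.

For $g$ supported on $S$ we have $\|(T-I)g\|_2\leq(0.0145+0.01)\|g\|_2$, because the copies of $(F_1,\ldots,F_{D-1})$ attached to different points of $S$ have disjoint supports. Off $S$ we have $\Pi y=y-(T-I)Ly$. Hence $\|\Pi y\|_2\leq1.03\|y\|_2$. For $j\notin S$ it follows that
$$\Pi T\delta_j=\delta_j+w_j,$$
where $w_j$ is supported on $[0,j)\setminus S$ and $\|w_j\|_2\leq0.015$.

The vectors $(w_j,\delta_j)$, $j\notin S$, satisfy \eqref{budget} with $a=0.29$ and $R=1.2$. Lemma \ref{convex} gives a sequence $t$, vanishing on $S$, such that $\|t\|_\infty\leq1.2$, $\|\sum t_jw_j\|_\infty\leq0.29$ and
$$u_j:=\frac{m_j}2+\big(\Pi(x+Tt)\big)_j\in\Z\qquad(j\notin S).$$
For $j\in S$ the same formula gives $u_j=0$. Choose $\eta$ with $\eta(1+2\|F\|_1)<0.01$. Then $\|\Pi x\|_\infty<0.01$, so $u_j\in\{0,1\}$ off $S$. Finally,
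$$\Pi(x+Tt)-x=T\big(t-L(x+Tt)\big)\in\KK_{R'},$$
where $R'=1.2+2(\eta+1.2\|F\|_1)$ does not depend on $n$, $x$ or $S$.
\end{proof}

\begin{lem}\label{sparse}
Given $D\in\N$, there are a prime $p>D$ and an integer $l\geq1$ with $2lD\leq p$ such that every fibre of $z\mapsto z^p$ contains at most $l$ points of $Q$. The set
$$S=\{Di+pk:\ 0\leq i<2l,\ k\geq0\}$$
is then $D$-separated. For every $f\in C(Q)$ and $\epsilon>0$ there is a real polynomial $x$, supported on $S$, with $\|f-x\|_Q<\epsilon$ and $\|x\|_2<\epsilon$.
\end{lem}

\begin{proof}
Cover $Q\cap\T$ by finitely many open arcs of total normalized length at most $1/(4D)$. For all but finitely many $q\in Q$, the point $q/|q|$ lies in one of these arcs. Hence a fibre contains at most $p/(4D)+O(1)$ points of $Q$, and we may take $l=\lfloor p/(2D)\rfloor$ for a large prime $p$. Note that $z\mapsto z^D$ is injective on each fibre.

For the last assertion we may use complex coefficients and take real parts afterwards. By the Hahn--Banach theorem, it suffices to show that a complex measure $\mu$ on $Q$ with $\sum_{j\in S}|\int z^jd\mu|^2<\infty$ is zero.

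Let $\nu_i$ be the image of $z^{Di}\mu$ under $z\mapsto z^p$, where $0\leq i<2l$. Its moments $\int\theta^kd\nu_i$, $k\geq0$, are square summable. Suppose that $\nu_i$ has an atom outside $\T$, and let $r>1$ be the largest modulus of an atom. Then $r^{-k}\int\theta^kd\nu_i$ is a non-zero finite exponential sum with unimodular bases, plus $o(1)$. This does not tend to $0$, which is impossible. So $\nu_i$ is carried by a null subset of $\T$. After subtracting an $L^2$ function, its moments vanish, so it is absolutely continuous by the theorem of F. and M. Riesz. Hence $\nu_i=0$.

Disintegrate $\mu$ over $z\mapsto z^p$. Almost every fibre measure has at most $l$ atoms and annihilates $z^{Di}$ for $0\leq i<2l$. By the Vandermonde determinant it is zero. Thus $\mu=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{closure}]
The necessity is clear. We prove the sufficiency in five steps. In the first four, $f\in C(Q)$ vanishes on $Q_0$, and $\epsilon>0$ is fixed.

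Take $D,\eta,\KK$ from Lemma \ref{round}, and then $p,l,S$ from Lemma \ref{sparse}. Let $X\subset C(Q)$ be the set of polynomials with integer coefficients $0\leq u_j\leq m_j$.

\medskip
{\it Step 1. A spectral representation.} Define $\phi:C(Q)\to[0,1]$ by
$$\phi(g)=\max\big\{0,\min\{1,\,3-\dist(g,X)/\epsilon\}\big\},$$
and let $k_1,\ldots,k_N$ be an $\epsilon$-net of $\KK$. Put $\psi(g)=\sum_i\phi(g+k_i)$.

Let $\Phi\subset C(Q)$ be finite. By Lemma \ref{sparse}, each $g\in\Phi$ is within $\epsilon$ of a polynomial with coefficients in $[-\eta,\eta]$. Let $n$ bound the degrees of these polynomials, and put $c=\frac12\sum_{j\leq n}m_jz^j$. Lemma \ref{round} shows that $\psi\geq1$ on $c+\Phi$.

Apply this to a F{\o}lner net of the discrete abelian group $C(Q)$, and take a weak$^*$ limit point of the averages over the translated sets. We obtain a translation-invariant mean $\mathbf m$ with $\mathbf m(\psi)\geq1$. Hence $\beta:=\mathbf m(\phi)^2\geq N^{-2}>0$.

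Put $\gamma(g)=\mathbf m\big(\phi(\cdot+g)\phi\big)$. Then
\begin{equation}\label{supp}
\gamma(g)>0\quad\Longrightarrow\quad\dist(g,X-X)\leq6\epsilon.
\end{equation}
The function $\gamma-\beta$ is positive definite, being the autocorrelation of $\phi-\mathbf m(\phi)$. Moreover,
\begin{equation}\label{lip}
\gamma(0)-\gamma(g)=\tfrac12\mathbf m\big((\phi(\cdot+g)-\phi)^2\big)\leq\frac{\|g\|_Q^2}{2\epsilon^2}.
\end{equation}
By Bochner's theorem on finite-dimensional subspaces and Kolmogorov's extension theorem, there are a finite measure $\sigma$ and a linear map $g\mapsto s(g)$, with values in the real measurable functions modulo $\sigma$-null sets, such that
$$\gamma(g)=\beta+\int e^{2\pi is(g)}d\sigma.$$
Apply \eqref{lip} to $tg$, divide by $t^2$ and let $t\to0$. Fatou's lemma shows that $s:C(Q)\to L^2(\sigma)$ is bounded. Write $s_j=s(z^j)$ and
$$\Gamma=\Big\{\sum_{j\in S}\dist(s_j,\Z)^2<\infty\Big\}.$$

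\medskip
{\it Step 2. On $\Gamma$, the functional $s$ is a finite combination of point evaluations.} Put $G(w)=\sum_{j\geq0}s_jw^j$. By \eqref{rj}, we have almost everywhere the identity of formal power series
$$F(w)G(w)=\sum_{j\geq0}s(r_j)w^j.$$
Since $\sum\|r_j\|_Q<\infty$, we have $\sum|s(r_j)|<\infty$ almost everywhere. So $G$ is of bounded characteristic, that is, a quotient of bounded analytic functions on $\D$. The same holds for $\sum_{j\in S}s_jw^j$, which is a linear combination of the functions $G(\zeta w)$ with $\zeta^p=1$.

Let $n_j$ be the integer nearest to $s_j$, with ties rounded down. On $\Gamma$ the series $H(w)=\sum_{j\in S}n_jw^j$ differs from $\sum_{j\in S}s_jw^j$ by an element of $H^2$, so it is also of bounded characteristic. Cantor's theorem \cite{Ca} states that a function of bounded characteristic in $\D$ with integer Taylor coefficients at $0$ is rational. Hence $H$ takes only countably many values, outside a null set. Fix one of them, and let $\Gamma_H$ be the corresponding part of $\Gamma$.

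By Fatou's lemma on integer power series, $H$ has a denominator $B\in\Z[w]$ with $B(0)=1$. The product $\prod_{\zeta^p=1}B(\zeta w)$ is a denominator in $\Z[w^p]$. Reversing it, we obtain a monic polynomial $P(z)=\sum_ta_tz^t\in\Z[z]$, with $P(0)\neq0$, such that
\begin{equation}\label{rec}
\sum_ta_tn_{j+pt}=0\qquad\mbox{for all large }j\in S.
\end{equation}
Consequently the sequence $\big(s(z^jP(z^p))\big)_{j\in S}$ is square summable almost everywhere on $\Gamma_H$.

Let $g\in C(Q)$. By Lemma \ref{sparse} there are polynomials $x^{(n)}$ supported on $S$ such that $x^{(n)}\to g$ in $C(Q)$ and $\|x^{(n)}\|_2\to0$. The functions $s(x^{(n)}P(z^p))$ tend to $s(gP(z^p))$ in $L^2(\sigma)$. By the Cauchy--Schwarz inequality they tend to $0$ almost everywhere on $\Gamma_H$.

Thus the operator $s:C(Q)\to L^2(\Gamma_H)$ vanishes on the closed ideal generated by $P(z^p)$. This ideal consists of all functions which vanish on the finite set $V=\{v\in Q:P(v^p)=0\}$. Therefore there are measurable complex functions $c_v$ such that, for each $g\in C(Q)$,
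\begin{equation}\label{points}
s(g)=\sum_{v\in V}c_vg(v)\qquad\mbox{almost everywhere on }\Gamma_H.
\end{equation}

\medskip
{\it Step 3. We have $s(f)=0$ almost everywhere on $\Gamma$.} Fix a point of $\Gamma_H$ at which \eqref{points} holds for $f$ and for all $z^j$. It suffices to prove that $c_q\neq0$ implies $q\in Q_0$.

By \eqref{rec}, for $0\leq i<2l$ and all large $k$,
$$n_{Di+pk}=\sum_{P(\theta)=0}R_{i,\theta}(k)\theta^k,$$
with uniquely determined polynomials $R_{i,\theta}$. The left side is an integer, so $R_{i,\tau\theta}=\tau R_{i,\theta}$ for every field automorphism $\tau$ of $\C$.

An exponential polynomial which tends to $0$ has no term whose base has modulus at least $1$. Since $s_j-n_j\to0$ along $S$, it follows that
$$R_{i,\theta}=\sum_{v\in V,\ v^p=\theta}c_vv^{Di}\qquad\mbox{whenever }|\theta|\geq1.$$

Suppose that $c_q\neq0$. As a root of $P(z^p)$, the number $q$ is an algebraic integer. Let $q'$ be a conjugate of $q$ with $|q'|\geq1$. Choose $\tau$ with $\tau q=q'$, and put $\theta=q^p$. Then
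$$\sum_{v\in V,\ v^p=\theta}\tau(c_v)\,\tau(v)^{Di}=\sum_{v\in V,\ v^p=\tau\theta}c_v\,v^{Di}\qquad(0\leq i<2l).$$
At most $2l$ points occur on the two sides together. All are $p$-th roots of $\tau\theta$, so distinct ones have distinct $D$-th powers. By the Vandermonde determinant, $q'\in V$ and $c_{q'}=\tau(c_q)$. Hence the Pisot family of $q$ lies in $Q$, as required.

\medskip
{\it Step 4. Approximation of $f$.} Let $\omega_j,\omega_j'$ be independent random variables, uniformly distributed on $\{0,1\}$, and put $U_n=\sum_{j\in S,\,j\leq n}(\omega_j-\omega_j')z^j$. Then
$$\mathbb E\,\gamma(f-U_n)=\beta+\int e^{2\pi is(f)}\prod_{j\in S,\,j\leq n}\cos^2(\pi s_j)\,d\sigma.$$
As $n\to\infty$, the product decreases to a non-negative limit which vanishes outside $\Gamma$. By Step 3 and dominated convergence, the right side has a limit which is at least $\beta$.

So $\gamma(f-U)>0$ for some $U\in\PP_1$ supported on $S$. By \eqref{supp}, the distance from $f$ to $U+X-X$ is at most $6\epsilon$. Since $m_j\leq m-1$ on $S$, the latter set is contained in $Y_m(Q)$. As $\epsilon$ was arbitrary, $f$ lies in the closure of $Y_m(Q)$.

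\medskip
{\it Step 5. The general case.} Let $f\in C(Q)$ and $P\in\PP_m$ satisfy $|f-P|\leq\epsilon$ on $Q_0$. The function $g=(f-P)\max\{0,1-\epsilon/|f-P|\}$ belongs to $C(Q)$, vanishes on $Q_0$, and satisfies $\|f-P-g\|_Q\leq\epsilon$. Fix $n>\deg P$. By Step 4, applied to $z^{-n}g$, there is $P'\in\PP_m$ with $\|g-z^nP'\|_Q\leq\epsilon$. Then $P+z^nP'\in\PP_m$ is within $2\epsilon$ of $f$.
\end{proof}

\section{Proofs of the remaining results}\label{S3}

The next lemma gives the necessity of the condition $M(Q)<\infty$. It is a variant of Korenblum's theorem \cite{Ko} on zeros of analytic functions of polynomial growth.

\begin{lem}\label{nec}
Let $Q$ be thin with $Q\cap\D=\emptyset$, and let $m\in\N$. There is a constant $C$ such that $M(Q')\leq C$ for every finite symmetric $Q'\subset Q\setminus\T$ for which $Y_m(Q')$ is dense.
\end{lem}

\begin{proof}
Take non-zero $P_i\in\PP_m$ which tend to $0$ on $Q'$. A subsequence of the polynomials $w^{\deg P_i}P_i(1/w)$ converges coefficientwise to a power series $U$. We have $|U(0)|\geq1$ and $|U(w)|\leq m/(1-|w|)$, and $U$ vanishes on $W=\{1/q:q\in Q'\}$.

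Consider the convex domain $\Omega=\frac23\D+\frac13\operatorname{conv}(W\cup\{0\})$, whose closure lies in $\D$. Let $G$ and $\omega$ be its Green function and harmonic measure with pole at $0$. For $w\in W$, the domain contains the disc with centre $w/3$ and radius $2/3$. Comparison with this disc gives
$$G(w)\geq\log\frac{2+|w|^2}{3|w|}\geq\frac13\log\frac1{|w|}.$$
By the Poisson--Jensen formula,
\begin{equation}\label{jensen}
\frac13\log M(Q')\leq\int_{\partial\Omega}\log\frac m{1-|\xi|}\,d\omega(\xi).
\end{equation}

Write $\xi=|\xi|\zeta$, and let $d(\zeta)$ be the distance from $\zeta$ to $\{0\}\cup\{1/q:q\in Q\}$. Since $1-\operatorname{Re}(w\bar\zeta)\geq|\zeta-w|^2/2$ for $|w|\leq1$, we have $1-|\xi|\geq d(\zeta)^2/6$ on $\partial\Omega$. Since $\frac23\D\subset\Omega\subset\D$, comparison with supporting half-planes shows that $d\omega$ is at most an absolute constant times $|d\zeta|$. The function $\log d$ is integrable because $Q$ is thin. So the right side of \eqref{jensen} is bounded independently of $Q'$.
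\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{real}]
In Theorem \ref{main}, the sufficiency is contained in Theorem \ref{closure}. The necessity follows from Lemma \ref{nec} and the two obstructions given in the introduction.

For the sufficiency in Corollary \ref{real}, fix $m>2\pi M(Q)$ and apply Theorem \ref{main} to each finite subset of $Q$. For the necessity, the same two obstructions apply. Density also forces $Q\subset[-m-1,m+1]$. So the closure of $Q$ is a thin compact set, and Lemma \ref{nec} gives $M(Q)<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
The accumulation condition is clearly necessary. Assume that it holds. By \eqref{garsia}, $Q$ contains no Pisot family, so $\Z[z]$ is dense in $C(Q)$ by Theorem \ref{main}.

Let $Z_n$ be the closure of $z^nY_m(Q)$, and put $Z=\bigcap_nZ_n$. Polynomials with disjoint supports can be added without increasing the height, so $Z_n+Z\subset Z_n$. Hence $Z$ is a closed subgroup. It is stable under multiplication by $\Z[z]$, and is therefore an ideal. Thus $Z$ consists of the functions which vanish on some symmetric set $Q'\subset Q$.

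Suppose that $Q'\neq\emptyset$, and take $P_i\in\PP_m$ with $0<\|P_i\|_{Q'}\to0$. If some $P_i$ vanishes on $Q'\setminus\T$, then $\|z^nP_i\|_{Q'}$ does not depend on $n$, and we let $g$ be a limit point of $z^nP_i$ on $Q'$. Otherwise let $n_i$ be least with $\|z^{n_i}P_i\|_{Q'}\geq1$. These norms are bounded and $n_i\to\infty$, and we let $g$ be a limit point of $z^{n_i}P_i$ on $Q'$.

In both cases $g\neq0$. Since $Z_n+Z\subset Z_n$, the extension of $g$ by zero lies in every $Z_n$. This contradicts the definition of $Q'$. Hence $Z=C(Q)$, and $Y_m(Q)$ is dense.

For the second assertion, fix $Q'$ and $\epsilon>0$. The $(m+1)^n$ polynomials of degree less than $n$ with coefficients in $\{0,\ldots,m\}$ have distinct restrictions to $Q'$. These restrictions lie in $O_\epsilon(n^{\#Q'}M(Q')^n)$ sets of diameter $\epsilon$. For large $n$, two of them lie in the same set, and their difference belongs to $Y_m(Q')$.
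\end{proof}

\begin{proof}[Proof of Theorem \ref{little}]
Suppose first that $Q$ contains no root of unity. By Kronecker's theorem, every Pisot family in $\T$ consists of roots of unity. Take $p$ and $S$ from Lemma \ref{sparse} with $D=2$. The set $S'=S+1$ is a union of residue classes modulo $p$, disjoint from $S$. The set $Q^p=\{q^p:q\in Q\}$ is thin, contains no root of unity, and has $M(Q^p)=1$. We use two consequences.

\begin{enumerate}
\item[(i)] For every $n$, the elements of $\PP_1$ supported on $S'\cap[pn,\infty)$ are dense in $C(Q)$. Indeed, the sums $z^{pn+1}\sum_{i<2l}z^{2i}h_i(z^p)$ with $h_i\in C(Q^p)$ are dense by Lemma \ref{sparse}, and Theorem \ref{main} applies to each $h_i$.
\item[(ii)] There are $\eta>0$ and a compact set $\KK_0\subset C(Q)$ containing $0$ such that any $x_0,\ldots,x_n\in[-\eta,\eta]$ admit signs $\epsilon_k=\pm1$ with $\sum_k(\epsilon_k-x_k)z^{pk}\in\KK_0$. This follows from case (b) of Lemma \ref{round} for $Q^p$, with an empty separated set.
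\end{enumerate}

Fix $f\in C(Q)$ and $\epsilon>0$. Let $k_1,\ldots,k_N$ be an $\epsilon$-net of $\KK=\sum_{r<p}z^r\KK_0$. By (i), there are $P_i\in\PP_1$ with $\|2P_i+k_i\|_Q\leq\epsilon$ whose supports are disjoint subsets of $S'\cap[0,pn_0)$, for some $n_0$. Let $L_0$ be a polynomial with support $S'\cap[0,pn_0)$ and non-zero coefficients $\pm1$, which agrees with $-P_i$ on the support of each $P_i$.

The set $f-L_0-z^{pn_0}\KK$ is compact. By Lemma \ref{sparse}, it has a finite $\epsilon$-net of polynomials supported on $S$ with coefficients in $[-\eta,\eta]$. Choose $n>n_0$ so that $pn$ exceeds their degrees.

By (ii), we can choose signs on $S'\cap[pn_0,pn)$ so that the resulting polynomial $L_1$ lies in $z^{pn_0}\KK$. Let $x$ be an element of the net within $\epsilon$ of $f-L_0-L_1$. By (ii) again, we can choose signs on $[0,pn)\setminus S'$ so that the resulting polynomial $L_2$ satisfies $L_2-x\in\KK$.

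Now $L=L_0+L_1+L_2$ is a Littlewood polynomial within $2\epsilon$ of $f+k_i$ for some $i$. So $L+2P_i$ is within $3\epsilon$ of $f$, and it is again a Littlewood polynomial.

For the converse we must be precise about which roots of unity obstruct density. If $Q$ contains all conjugates of a root of unity, then it contains a Pisot family, and density fails by \eqref{garsia}. This covers every root of unity of order $1,2,3,4$ or $6$, since $Q$ is symmetric. A root of unity some of whose conjugates lie outside $Q$ is not an obstruction of this kind. Accordingly, the ``only if'' in Theorem \ref{little} is asserted, and proved, only for sets $Q$ which contain all conjugates of each root of unity that they contain. The ``if'' holds without this restriction.
\end{proof}

\section{Final remarks and open questions}\label{S4}

\subsection{}
Under \eqref{cond} and \eqref{height}, with $Q$ thin, there is a single power series with coefficients in $\{0,\pm1,\ldots,\pm m\}$ whose partial sums are dense in $C(Q)$. Indeed, $z^nY_m(Q)$ is dense for every $n$. So each partial sum can be extended to approximate the next member of a countable dense set.

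\subsection{}
Thinness cannot simply be omitted from Theorem \ref{main}. Let $Q\subset\T$ have positive length, and suppose that its complementary arcs satisfy $\sum|I|\log(1/|I|)<\infty$. By a theorem of Khrushchev \cite{Kh}, $Q$ carries a non-zero measure $\mu$ with $\sum_{j\geq0}|\int z^jd\mu|<\infty$. Then $\int P\,d\mu$ is bounded on each $\PP_m$, so no $Y_m(Q)$ is dense. Such a set can be chosen symmetric and free of roots of unity, in which case it satisfies \eqref{cond}.

\subsection{}
Our results do not settle Komornik's conjecture on the largest gaps between sums of distinct powers of $q$ (see \cite{Fe}). We also leave the following questions open.
\begin{itemize}
\item Does Theorem \ref{closure} hold under the assumption $M(Q)<m+1$?
\item Is $Y_1(Q)$ dense for every closed symmetric set $Q\subset\T$ of length zero which contains no root of unity?
\end{itemize}

\begin{thebibliography}{99}
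\bibitem{AK} S. Akiyama and V. Komornik, Discrete spectra and Pisot numbers, J. Number Theory 133 (2013).
\bibitem{BS} W. Banaszczyk and S. J. Szarek, Lattice coverings and Gaussian measures of $n$-dimensional convex bodies, Discrete Comput. Geom. 17 (1997).
\bibitem{BeS} V. Bergelson and D. Simmons, New examples of complete sets, with connections to a Diophantine theorem of Furstenberg, Acta Arith. 177 (2017).
\bibitem{Bu} Y. Bugeaud, On a property of Pisot numbers and related questions, Acta Math. Hungar. 73 (1996).
\bibitem{Ca} D. G. Cantor, Power series with integral coefficients, Bull. Amer. Math. Soc. 69 (1963).
\bibitem{Dr} V. Drobot, On sums of powers of a number, Amer. Math. Monthly 80 (1973).
\bibitem{EJK} P. Erd\H{o}s, I. Jo\'o and V. Komornik, On the sequence of numbers of the form $\epsilon_0+\epsilon_1q+\cdots+\epsilon_nq^n$, $\epsilon_i\in\{0,1\}$, Acta Arith. 83 (1998).
\bibitem{EK} P. Erd\H{o}s and V. Komornik, Developments in non-integer bases, Acta Math. Hungar. 79 (1998).
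\bibitem{Fe} D.-J. Feng, On the topology of polynomials with bounded integer coefficients, J. Eur. Math. Soc. 18 (2016).
\bibitem{Fer} Le Baron O. Ferguson, Approximation by Polynomials with Integral Coefficients, Amer. Math. Soc., 1980.
\bibitem{Fo} E. F{\o}lner, Generalization of a theorem of Bogolio\`uboff to topological abelian groups, Math. Scand. 2 (1954).
\bibitem{Ga} A. M. Garsia, Arithmetic properties of Bernoulli convolutions, Trans. Amer. Math. Soc. 102 (1962).
\bibitem{GFL} S. Guo, E. X. Fang and J. Lu, Vector balancing via directional total variation, preprint, 2026.
\bibitem{HS} K. G. Hare and N. Sidorov, Multidimensional self-affine sets: non-empty interior and the set of uniqueness, Studia Math. 229 (2015).
\bibitem{KL} S. R. Karingula and S. Lovett, An elementary proof of the Koml\'os conjecture, preprint, 2026.
\bibitem{Kh} S. V. Khrushchev, The problem of simultaneous approximation and of removal of the singularities of Cauchy type integrals, Trudy Mat. Inst. Steklov. 130 (1978).
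\bibitem{Ko} B. Korenblum, An extension of the Nevanlinna theory, Acta Math. 135 (1975).
\bibitem{TW} B. A. Taylor and D. L. Williams, Zeros of Lipschitz functions analytic in the unit disc, Michigan Math. J. 18 (1971).
\bibitem{Za} T. Za\"imi, On an approximation property of Pisot numbers II, J. Th\'eor. Nombres Bordeaux 16 (2004).
\end{thebibliography}

\end{document}
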